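# Standpoint and monodic temporal logic over real and general linear time: decidability and optimal complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demri and Wałęga showed that standpoint LTL is, up to simple reductions, one-variable first-order temporal logic, and hence EXPSPACE-complete over $\mathbb N$. We prove that this logic, with Since and Until or any fixed first-order definable connectives, remains in EXPSPACE over the reals, the rationals and the class of all linear orders. More generally, over the reals we reduce satisfiability of monodic formulas to classical first-order satisfiability, both for arbitrary and for countable domains. This settles the real-time case left open by Hodkinson, Wolter and Zakharyaschev in 2000. It also shows that $\mathbf{K4.3}\times\mathbf{S5}$ and $\mathbf{Lin}\times\mathbf{S5}$ are EXPSPACE-complete.

## 1. Introduction

Standpoint LTL [GGL] adds to temporal logic modalities that quantify over sets of traces. Demri and Wałęga [DW] determined its complexity by reductions to and from $\mathbf{PTL}\times\mathbf{S5}$, that is, one-variable first-order temporal logic. The underlying question is the cost of combining time with quantification over individuals or viewpoints. For propositional temporal logic the flow of time does not affect the cost: satisfiability is in PSPACE over all the usual linear flows, including $\mathbb R$ [Re10, Ra]. We prove the corresponding result for the quantified logic.

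### Setting

Formulas use predicate symbols, rigid constants, Boolean connectives, quantifiers, and a fixed finite set of temporal connectives. There are no function symbols and, unless stated otherwise, no equality. A model consists of a linear order $I$, a nonempty domain, and a structure on that domain for each $t\in I$.

Each connective $\#$ is given by a first-order formula $\alpha_\#(t)$ over $(<,P_1,\dots,P_k)$. The formula $\#(\psi_1,\dots,\psi_k)$ holds at $t$ if $\alpha_\#(t)$ holds when $P_j$ is the set of times at which $\psi_j$ holds. Next, Since, Until and the Stavi connectives are examples. A formula is *monodic* if every subformula beginning with a temporal connective has at most one free variable.

A *standard class* of flows is one of the following:

- $\{\mathbb R\}$, $\{\mathbb Q\}$, $\{\mathbb Z\}$ or $\{\mathbb N\}$;
- the finite orders, or the well-orders;
- all linear orders satisfying a fixed first-order sentence.

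### Previous results

Hodkinson, Wolter and Zakharyaschev [HWZ] reduced monodic satisfiability to a classical first-order problem, the recognition of *states* (Section 2). Their theorem covers $\mathbb N$, $\mathbb Z$, $\mathbb Q$, finite orders and first-order definable classes. Over $\mathbb R$ it covers only finite domains, and the general case was left open. Hodkinson's 2EXPTIME bound for the monodic guarded fragment [Ho] has the same restriction over $\mathbb R$.

The usual reduction to monadic second-order logic does not decide the real case, because that theory of $\mathbb R$ is undecidable [Sh, GS]. Its Borel version is decidable [Ma], but valuations here are arbitrary sets.

The one-variable fragment with strict "eventually" is EXPSPACE-hard over every class containing a flow with an infinite ascending sequence [HKKWZ]. Over $\mathbb Q$ and over all linear orders, the best upper bound I know of is 2EXPTIME [Re97, Ho]; see [HK, §1.2].

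### New results

**Theorem 1.** Fix the connectives and a standard class $\mathcal C$. Satisfiability over $\mathcal C$ of a monodic sentence of length $n$ is decidable in space $2^{O(n^2)}$, given an oracle that recognises states. The same holds for satisfiability with a countable domain.

In particular, every monodic fragment whose states can be recognised effectively is decidable over $\mathbb R$.

**Corollary 2.**

1. Over every standard class, satisfiability is in EXPSPACE for standpoint temporal logic and for the one-variable, monadic and constant-free two-variable monodic fragments. This holds for arbitrary and for countable domains.
2. With arbitrary domains and strict "eventually" or strict Until, these problems are EXPSPACE-complete over $\mathbb R$, over $\mathbb Q$, over the well-orders, and over all linear orders.
3. $\mathbf{K4.3}\times\mathbf{S5}$ and $\mathbf{Lin}\times\mathbf{S5}$ are EXPSPACE-complete.
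4. The constant-free monodic guarded fragment with equality is 2EXPTIME-complete over $\mathbb R$, for arbitrary and for countable domains.

The contribution is the upper bounds; the lower bounds are known. We do not treat the restriction to finite domains.

### Method

Two features of $\mathbb R$ obstruct the usual arguments. First, "at each moment some trace satisfies $p$ at that moment only" forces an uncountable domain. Second, one can require that $q$ and $\neg q$ are dense and that each moment lies in a perfect set, marked by some trace, on which $q$ is constant. Both truth values then occur uncountably often in every interval. This never happens in the normal-form models used for propositional real-time logic [BG].

We decompose a model into nested $\omega$-powers and arbitrary dense mixtures (Section 4). We then bound the nesting depth (Section 5) and describe each mixture by a small certificate that specifies the Cantor sets it needs (Section 6).

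The condensation arguments follow [LL, Sh, BG]. Cantor sets play a related role in [Sh, Ma]. Space bounds obtained from nesting depth appear in [Ki, Re10, Ra].

## 2. Reduction to a covering problem

### States and runs

Let $\varphi$ be a monodic sentence of length $n$ with constants $c_1,\dots,c_l$. Let $\Psi$ be the set of its subformulas with at most one free variable. For each temporal subformula introduce a fresh predicate with the same free variables. Let $\bar\psi$ result from $\psi$ by replacing its outermost temporal subformulas with these predicates.

In a classical structure, put $\mathrm{tp}(a)=\{\psi\in\Psi:\bar\psi\text{ holds of }a\}$. The *full type* of $a$ is
$$(\mathrm{tp}(a),\mathrm{tp}(c_1),\dots,\mathrm{tp}(c_l))\in T_0=(2^\Psi)^{l+1}.$$
A *state* is the set of full types realised in some structure.

A map $\rho:I\to2^\Psi$ is a *run* if, for every temporal subformula $\theta=\#(\psi_1,\dots,\psi_k)$ and every $t$, we have $\theta\in\rho(t)$ exactly when $\alpha_\#(t)$ holds with $P_j=\{t':\psi_j\in\rho(t')\}$. A map $I\to T_0$ is *accepting* if all its components are runs and its first component contains $\varphi$ at some time.

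The next lemma is the quasimodel theorem of [HWZ], stated for our connectives.

**Lemma 3.** $\varphi$ has a model over $I$ (with a countable domain) iff there is a (countable) family $\mathcal R$ of accepting maps such that $\{r(t):r\in\mathcal R\}$ is a state for every $t\in I$.

*Proof.* Given a model, interpret the fresh predicates by the formulas they replace. Take the sequences of full types of the elements.

Conversely, choose for each $t$ a countable structure $\mathfrak A_t$ realising the state at $t$. Put $\Delta=(\mathcal R\times\mathbb N)\sqcup\{c_1,\dots,c_l\}$. Define a surjection $f_t:\Delta\to\mathfrak A_t$ that sends $c_j$ to its interpretation and maps $\{r\}\times\mathbb N$ onto the elements of full type $r(t)$. Pull all predicates back along $f_t$.

As there is no equality, $f_t$ preserves types. So the types of each element of $\Delta$ form a run. By induction, every subformula $\psi$ agrees with $\bar\psi$; the temporal step is the definition of a run. ∎

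### The covering problem

A *word* is a labelled linear order, considered up to isomorphism. We write $\sum_{i\in I}u_i$ for ordered sums, $u^\omega=uuu\cdots$ and $u^{-\omega}=\cdots uuu$.

An *evaluation* on a finite set $T$ is a map $h$ from words over $T$ to a finite monoid $M$, together with operations $m^{\pm\omega}\in M$ for $m\in M$ and $P^\eta\in M$ for nonempty $P\subseteq M$, such that:

- **(E1)** $h$ is a monoid morphism, and $h(\sum_i r_i)$ depends only on the ordered family $(h(r_i))_i$.
- **(E2)** $h(r^{\pm\omega})=h(r)^{\pm\omega}$.
- **(E3)** If each element of $P=\{h(r_i):i\in\mathbb R\}$ occurs for a dense set of indices, then $h(\sum_{i\in\mathbb R}r_i)=P^\eta$.

Let $\Lambda$ be a set of nonempty subsets of $T$, called *letters*. A *thread* of a word $w$ over $\Lambda$ is a word $r$ on the same order with $r(t)\in w(t)$ for all $t$. Its *value* is $h(r)$.

A set $K\subseteq M$ *covers* $w$ if some family of threads with values in $K$ passes through every pair $(t,\tau)$ with $\tau\in w(t)$. We use this notion in two modes. In the *unrestricted mode* the family is arbitrary. In the *countable mode* it must be countable.

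**Theorem 4.** In either mode, whether $K$ covers some word $\mathbb R\to\Lambda$ is decidable in space polynomial in $|M|+|T|$. The operations of $M$, the restriction of $h$ to $T$, and membership in $\Lambda$ are given as oracles.

*Proof of Theorem 1 from Theorem 4.* For $\mathcal C=\{\mathbb R\}$, let $T=T_0$ and let $\Lambda$ be the set of states.

For the other classes, the two-sorted Löwenheim–Skolem theorem lets us restrict to countable flows. It also lets us replace $\{\mathbb Q\}$ by the class of dense orders without endpoints. There is then a first-order condition on $(\mathbb R,<,Z)$ that implies $(Z,<)\in\mathcal C$ and holds for a copy of each countable member of $\mathcal C$:

- For a first-order definable class, relativise its definition to $Z$.
- For well-orders, say that $Z$ is bounded below and that no real is a limit of $Z$ from the right.
- For $\mathbb N$, $\mathbb Z$ and finite orders, say that $Z$ has no limit point and is bounded on exactly the appropriate sides.

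Add a blank $\bot$ to $T_0$ and the letter $\{\bot\}$ to $\Lambda$. Call a thread accepting if its set $Z$ of non-blank positions satisfies this condition and its restriction to $Z$ is accepting.

In all cases, acceptance is a conjunction of $q=O(n^2)$ conditions. Each says that a letter-to-letter image of the thread, in a fixed alphabet, satisfies one of a fixed finite list of first-order sentences. Let $k$ bound their quantifier rank. Let $M_0$ be the finite monoid of words over that alphabet modulo agreement on sentences of rank at most $k$.

Ehrenfeucht–Fraïssé strategies compose along sums. Also, any two colourings of $\mathbb R$ by the same finite set of colours, all dense, are back-and-forth equivalent. Hence the quotient map to $M_0$ is an evaluation. Its operation tables are fixed.

Take $M=M_0^q$ with componentwise operations, let $h$ evaluate the $q$ images, and let $K$ be the set of tuples meeting all $q$ conditions. Then $|M|,|T|\le2^{O(n^2)}$. By Lemma 3, $\varphi$ is satisfiable iff $K$ covers a word $\mathbb R\to\Lambda$ in the appropriate mode. ∎

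Sections 3–7 prove Theorem 4. Fix a mode and put $N=|M|$.

## 3. Sums, shuffles and tilings

Let $A(w)$ be the set of values of threads of $w$. Then $A(uv)=A(u)A(v)$ in the monoid $\mathcal P(M)$ of subsets of $M$. The empty word has $A=\{1\}$. For $L,K,R\subseteq M$ put
$$L\backslash K/R=\{m\in M:LmR\cap K\ne\emptyset\}.$$
This set grows with $L$ and $R$.

The *contexts* of the summand $u_i$ in $w=\sum_{j\in I}u_j$ are $L_i=A(\sum_{j<i}u_j)$ and $R_i=A(\sum_{j>i}u_j)$. A thread of $u_i$ extends to a thread of $w$ with value in $K$ exactly when its value lies in $L_i\backslash K/R_i$. This gives:

**Lemma 5.** If $K$ covers $w$, then $L_i\backslash K/R_i$ covers $u_i$ for every $i$. The converse holds if $I$ is countable or the mode is unrestricted.

The *shape* of a nonempty word is a pair of bits recording whether it has a first position and whether it has a last position. Write $u\preceq v$ if $u$ and $v$ have the same shape, $A(u)=A(v)$, and every set covering $u$ covers $v$. Write $u\equiv v$ if $u\preceq v\preceq u$. There are finitely many $\equiv$-classes.

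**Lemma 6.** If $u_i\preceq v_i$ for all $i$, and $u_i=v_i$ for all but countably many $i$, then $\sum u_i\preceq\sum v_i$.

*Proof.* The shapes agree. By (E1), the value sets and all contexts agree. Suppose $K$ covers $\sum u_i$. In each thread of a covering family, replace the part on each changed summand by a thread of $v_i$ with the same value. The resulting family covers the unchanged summands. Each of the countably many changed summands is covered by $L_i\backslash K/R_i$, and its covering threads extend to threads with values in $K$. ∎

**Lemma 7.** If $E=A(u)$ is idempotent, then $A(u^\omega)=E^\omega$, where $E^\omega:=\{xy^\omega:x,y\in E\}$. The mirror statement holds for $u^{-\omega}$.

*Proof.* By Ramsey's theorem, a thread of $u^\omega$ splits into finite nonempty groups of copies of $u$ such that all groups after the first have the same value. All these values lie in $E$. The converse follows from (E2). ∎

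A word is *real* if its order is isomorphic to a nonempty interval of $\mathbb R$, possibly a point. According to its shape it is *compact*, *half-open* or *open*. A concatenation of two real words is real iff exactly one of them has an endpoint at the junction. The powers $u^{\pm\omega}$ of a half-open real word are real.

A *shuffle* with *palette* $(u_g)_{g\in\Gamma}$ is a sum $s=\sum_{i\in\mathbb R}u_{\gamma(i)}$ in which:

- $\Gamma$ is finite and the $u_g$ are compact real words;
- every colour $g\in\Gamma$ occurs densely in $\gamma:\mathbb R\to\Gamma$;
- all but countably many summands are single letters.

Its order is dense, Dedekind complete, separable and without endpoints, so $s$ is an open real word. For a nonempty open interval $J$, the subsum $s|J$ is a shuffle with the same palette. Call $s$ *uniform* if $s|J\equiv s$ for every such $J$.

**Lemma 8.** Every shuffle $s$ has a uniform restriction $s|J$.

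*Proof.* We use [Sh, Theorem 1.3]. It says that if pairs $a<b$ in a dense order are coloured by a finite semigroup, with $f(a,b)f(b,c)=f(a,c)$, then $f$ is constant on the pairs from some set that is dense in an open interval $J$.

Let $f(a,b)$ be the $\equiv$-class of the subsum over $[a,b)$. The restriction of $s$ to any open subinterval of $J$ is then a $\mathbb Z$-sum of words from one fixed $\equiv$-class. Apply Lemma 6. ∎

Let $s$ be uniform, $u$ a member of its palette, and $c$ a letter in its palette. Cutting $s$ at suitable indices gives
$$s\equiv sus\equiv(sc)^\omega\equiv(cs)^{-\omega}\equiv\sum_{\mathbb Z}sc.\tag{1}$$

A *tiling* is a partition of a nonempty open real interval into compact intervals, called *tiles*. Points are allowed as tiles, and all but countably many tiles are points. The order of the tiles is dense, Dedekind complete, separable and without endpoints. It is therefore isomorphic to $\mathbb R$.

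**Lemma 9.** Let a real interval $J$ be partitioned into at least two intervals, each closed in $J$ and each given one of finitely many colours. Then some of the parts form a tiling in which every colour that occurs is dense.

*Proof.* By connectedness no two parts are adjacent. The parts strictly between two given parts form a tiling. Choose the two parts so as to minimise the number of colours between them. ∎

## 4. Expressions

*Expressions* are finite trees denoting real words. We use the same symbol for an expression and its word. They are built as follows.

- A letter is an expression of height $0$.
- A concatenation of two expressions is an expression if it is real. Its height is the larger of their heights.
- If $u$ is a half-open expression and $A(u)$ is idempotent, then $u^\omega$ and $u^{-\omega}$ are expressions.
- Any uniform shuffle whose palette consists of expressions is an expression.

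Powers and shuffles are *limit expressions*. Their height is one more than the maximum height of their arguments. The colouring in a shuffle is arbitrary, so expressions are not yet finite descriptions.

**Lemma 10.** Every real word $w$ is $\equiv$-equivalent to an expression.

*Proof.* Let $J$ be the domain of $w$. Call a nonempty subinterval *good* if the restriction of $w$ to it is equivalent to an expression. Points are good, and so is the union of two consecutive good intervals. For $a\le b$, put $a\sim b$ and $b\sim a$ if every nonempty subinterval of $[a,b]$ is good. This is an equivalence relation whose classes are intervals.

We claim that every nonempty subinterval $X$ of a class is good. For compact $X$ this is the definition. Suppose $X$ has a least element $a$ and no greatest element. Ramsey's theorem gives a cofinal sequence $a<a_0<a_1<\cdots$ such that the restrictions to all $[a_j,a_{j+1})$ are equivalent. They are good, so they are equivalent to one expression $u$. Choose $p\geq1$ with $A(u)^p$ idempotent. The part from $a_0$ onwards is equivalent to $(u^p)^\omega$, so $X$ is good. The other half-open case is symmetric. An open $X$ splits into two half-open ends and a good middle. This proves the claim.

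It follows that the classes are closed in $J$, since adjoining an endpoint preserves goodness. If there is only one class, we are done.

Otherwise colour each class by an equivalent expression. Use the letter itself for a one-point class, and one fixed expression per $\equiv$-class for the others. Lemma 9 gives a tiling whose expressions sum to a shuffle. By Lemma 8 we may shrink the tiling so that this shuffle is uniform.

By Lemma 6, the interval strictly between any two of these tiles is good. Together with the claim, this makes all points of the tiled interval $\sim$-equivalent. That is a contradiction. ∎

## 5. Polynomial height suffices

In $\mathcal P(M)$, write $X\le_{\mathcal J}Y$ if $X=UYV$ for some $U,V$. Write $X\approx Y$ if $X\le_{\mathcal J}Y\le_{\mathcal J}X$. Part (a) below is standard. Part (b) is a weak form of Jecker's bound for Boolean matrices [Je]; we include a short proof.

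**Lemma 11.**

(a) If $E,F$ are idempotent, $EF=FE=E$ and $F\le_{\mathcal J}E$, then $E=F$.

(b) A strictly $\le_{\mathcal J}$-decreasing sequence of idempotents of $\mathcal P(M)$ has at most $(N+1)^2$ members.

*Proof.* (a) Write $F=UEV$. Then $(FUF)(EVF)=F$ in the finite monoid $F\mathcal P(M)F$, whose identity is $F$. In a finite monoid one-sided inverses are two-sided, so $F=(EVF)(FUF)$. Hence $EF=F$, and $E=F$.

(b) Let the sequence be $E_1,E_2,\dots$ and put $F_1=E_1$. Given an idempotent $F_k\approx E_k$, write $E_{k+1}=UF_kV$ and put $F_{k+1}=F_kVE_{k+1}UF_k$. Then $F_{k+1}$ is idempotent, $UF_{k+1}V=E_{k+1}$, and $F_kF_{k+1}=F_{k+1}F_k=F_{k+1}$. In particular $F_{k+1}\approx E_{k+1}$, so the $F_k$ are distinct.

The relations $R_k=\{(m,mx):m\in M,\ x\in F_k\}$ multiply as the $F_k$ do. Let $R_0=\iota_0$ be the identity relation, and put $\iota_k=\iota_{k-1}\cap R_k$.

We show by induction that $R_k=R_k\iota_kR_k$. The statement for $k-1$ gives
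$$R_k=R_kR_{k-1}R_k=R_k\iota_{k-1}R_k=(R_k\iota_{k-1})^{N+1}R_k.$$
A path witnessing the last product visits some point $z$ of $\iota_{k-1}$ twice. As $R_k$ is transitive, $(z,z)\in R_k$. Thus $R_k\subseteq R_k\iota_kR_k$, and the reverse inclusion is clear.

If $\iota_{k+1}=\iota_k$, then $R_k\subseteq R_kR_{k+1}R_k=R_{k+1}$, so $F_k\subsetneq F_{k+1}$. Since the $\iota_k$ are decreasing, the pairs $(|\iota_k|,|F_k|)$ are distinct. ∎

The next two lemmas remove nested limits whose idempotents are $\approx$-equivalent.

**Lemma 12.** Suppose $u\equiv xv^\omega y$, where $x,y$ may be empty, and $A(u)\approx A(v)$ are idempotent. Then $u^\omega\preceq xv^\omega$. The mirror statement holds for $-\omega$.

*Proof.* Put $z=v^\omega yxv$, $F=A(v)$ and $G=A(z)$. Since $vv^\omega=v^\omega$, we have
$$vz=z,\qquad xz^pv^\omega y=(xv^\omega y)^{p+1},\qquad u^\omega\equiv xz^\omega.$$
The first identity and the idempotency of $F$ give $FG=GF=G$. The second gives $F\le_{\mathcal J}A(u)\le_{\mathcal J}G^p$ for every $p\ge1$. Choose $p$ with $G^p$ idempotent. Lemma 11(a) gives $G^p=F$. Hence $A(z^\omega)=F^\omega=A(v^\omega)$ by Lemma 7.

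Suppose $K$ covers $z^\omega$. For every $j\geq0$ we have $z^\omega=v^j\,v\,z^\omega$, so $F^j\backslash K/F^\omega$ covers $v$. By Lemma 5, $K$ covers $v^\omega$. The shapes agree, so $z^\omega\preceq v^\omega$. Lemma 6 completes the proof. ∎

**Lemma 13.** Let $s,s'$ be uniform shuffles with $s\equiv sxs'ys$ and $A(s)\approx A(s')$. Then $s\preceq s'$.

*Proof.* Choose letters $c,c'$ in the two palettes. Write $S,S',X,Y,B$ for the value sets of $s,s',x,y,c'$. By (1), $A(sc)\approx S$ and $A(s'c')\approx S'$ are idempotent, and
$$sc\equiv(sx)(s'c')^\omega(ysc).$$
Lemma 12 and (1) give $S=SXS'$. Symmetrically, $S=S'YS$.

Using $S'BS'=S'$ and $SXS'YS=S$, we obtain
$$SBS'=S'BS=SBS=S.$$
So $SB$ and $S'B$ are idempotents whose product, in either order, is $SB$. Moreover $SB\approx S\approx S'\approx S'B$. By Lemma 11(a), $SB=S'B$. Hence $S=SBS'=S'BS'=S'$.

In $\sum_{\mathbb Z}s'c'\equiv s'$, every summand has contexts $S'B$ and $S'$. In the larger word
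$$(sx)\Bigl(\sum_{\mathbb Z}s'c'\Bigr)(ys)\equiv s,$$
the same summands have contexts $SXS'B=S'B$ and $S'YS=S'$. By Lemma 5, every set covering $s$ covers $s'$. ∎

**Proposition 14.** For every real word $w$ there is an expression $t$ of height at most $H=3(N+1)^2$ with $w\preceq t$.

*Proof.* Call a limit expression $t$ *reducible* if $t\preceq t'$ for some expression $t'$ of smaller height. We first show that every expression is $\preceq$ an expression of no greater height with no reducible subexpression.

Use induction on height. Concatenations are treated factor by factor, so consider a limit expression $t$. If it is reducible, apply the induction hypothesis to a replacement of smaller height. Otherwise apply the hypothesis to its arguments, leaving letters unchanged. For a power this preserves idempotency. For a shuffle it produces a shuffle $t_1$; choose a uniform restriction $t_1|J$ and note that $t\equiv t|J\preceq t_1|J$. In both cases the result is not reducible, because $t$ is not.

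By Lemma 10, it remains to bound the height of an expression with no reducible subexpression. We use the following observation.

> If $v$ is a subexpression of $u$, then $u\equiv xvy$ for a real word $xvy$ in which $x,y$ are empty or are expressions of height at most that of $u$.

It follows by induction from $u^\omega=uu^\omega$, $u^{-\omega}=u^{-\omega}u$ and $s\equiv sus$.

Give each limit expression $t$ an idempotent $e(t)$. For $t=u^{\pm\omega}$ let $e(t)=A(u)$. For a shuffle let $e(t)=A(tc)\approx A(t)$, where $c$ is a letter in its palette. If a limit expression $t'$ occurs in an argument $u$ of $t$, then
$$e(t)\le_{\mathcal J}A(u)\le_{\mathcal J}A(t')\le_{\mathcal J}e(t').$$

Suppose also that $e(t)\approx e(t')$, and write $u\equiv xt'y$ as in the observation. If both $t$ and $t'$ are $\omega$-powers, Lemma 12 gives $t\preceq xt'$. The case of two $-\omega$-powers is symmetric. If both are shuffles, then $t\equiv txt'yt$, and Lemma 13 gives $t\preceq t'$. In each case $t$ is reducible.

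Along a branch, the idempotents of each of the three sorts of limit expression therefore form a strict chain. Lemma 11(b) gives the bound. ∎

## 6. Certificates for shuffles

Let $\Gamma$ be a finite set of colours. A *kind* is an element of $\Gamma\sqcup\Gamma^2$. Given $\gamma:\mathbb R\to\Gamma$, a tile $\{i\}$ has kind $\gamma(i)$, and a tile $[i,j]$ with $i<j$ has kind $(\gamma(i),\gamma(j))$. A tiling has *pattern* $\pi$ if $\pi$ is the set of kinds of its tiles and each of them occurs densely. If all colours are dense, the tiling by points has pattern $\Gamma$, and every other pattern contains a pair.

Given sets $X_g\subseteq M$ for $g\in\Gamma$, and $Y\subseteq M$, put
$$X_g[Y]=X_g,\qquad X_{(g,g')}[Y]=X_gYX_{g'},\qquad D=\bigcup_gX_g.$$
A set $P$ *fits $\pi$ over $Y$* if $P\subseteq\bigcup_{\kappa\in\pi}X_\kappa[Y]$ and $P$ meets $X_\kappa[Y]$ for every $\kappa\in\pi$. This property is preserved when $Y$ grows.

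A *certificate* for a pair $(S,K)$ of subsets of $M$ consists of:

- a finite family $(X_g)_{g\in\Gamma}$;
- a finite list $\Pi$ of sets of kinds, comprising $\Gamma$ and possibly further sets, each of which contains a pair;
- for each $\pi\in\Pi$, a colour $f(\pi)\in\pi\cap\Gamma$, called its *filler*.

Its *closure* is the least $Y\subseteq M$ closed under these rules:

- **(R1)** If $y,y'\in Y$ and $d\in D$, then $ydy'$, $(yd)^\omega$ and $(dy)^{-\omega}$ belong to $Y$.
- **(R2)** If $P$ fits some $\pi\in\Pi$ over $Y$, then $P^\eta\in Y$.

A certificate is required to satisfy:

- **(C1)** $S$ is contained in the closure.
- **(C2)** In the countable mode only: for every $\pi\in\Pi$ and $p\in X_{f(\pi)}$, some $P\ni p$ fits $\pi$ over $S$ and satisfies $P^\eta\in SD\backslash K/DS$.

Compact real words $(u_g)$ *realise* the certificate if $A(u_g)\supseteq X_g$ and $S\backslash K/S$ covers $u_g$ for every $g$. For each filler $g$ we also require that $u_g$ is a letter with $A(u_g)=X_g$.

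**Lemma 15.** If a certificate for $(S,K)$ is realised, then $K$ covers some open real word $W$ with $A(W)\supseteq S$.

*Proof.* **The colouring.** For every $\pi\in\Pi$ other than $\Gamma$, and every open interval with rational endpoints, choose a Cantor set inside that interval. These countably many sets can be chosen pairwise disjoint, since a finite union of Cantor sets is closed and nowhere dense.

Let $C$ be a set chosen for $\pi$. Its *pieces* are the closures of its bounded complementary intervals, together with its remaining points other than $\min C$ and $\max C$. Colour $C$ so that:

- every piece has a kind in $\pi$;
- every open interval meeting $C$ contains pieces of every kind in $\pi$;
- all but countably many points have colour $f(\pi)$;
- $\max C$ has colour $g$ and $\min C$ has colour $g'$, where $(g,g')$ is a pair in $\pi$ fixed in advance.

This is possible because the second item amounts to countably many requirements, each with infinitely many candidate pieces. We meet them one at a time. Remaining interval pieces get kind $(g,g')$, and remaining point pieces get colour $f(\pi)$.

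The complement of all the Cantor sets is dense by Baire's theorem. In it choose disjoint countable dense sets, one for each colour, and give the remaining points colour $f(\Gamma)$. This defines $\gamma$. The word $W=\sum_iu_{\gamma(i)}$ is a shuffle.

We have the following property.

> $(*)$ For every $\pi\in\Pi$, every nonempty open interval $J$ has a tiling with pattern $\pi$. If $C\subset J$ is a Cantor set chosen for $\pi$, we can arrange that all but countably many points of $C$ are tiles.

For $\pi=\Gamma$, tile by points. Otherwise take a $\mathbb Z$-indexed sequence of Cantor sets chosen for $\pi$, each entirely to the left of the next, approaching both ends of $J$ and including $C$ if one is given. The tiles are the closures of the complementary intervals of their union in $J$, together with the remaining points. An interval between consecutive Cantor sets has kind $(g,g')$. The open interval between any two tiles meets one of these Cantor sets, so every kind in $\pi$ is dense.

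**Values.** Put $Y^*=\bigcap_JA(W|J)$, where $J$ ranges over nonempty open intervals. This set is closed under (R1): cut $J$ at one index $i$ with $d\in X_{\gamma(i)}$, or at a sequence of such indices approaching an end of $J$.

For (R2), let $P$ fit $\pi$ over $Y^*$, and tile $J$ with pattern $\pi$. Over a tile of kind $\kappa$, every value in $X_\kappa[Y^*]$ is attained by a thread. Reserve for each $p\in P$ a countable dense set of tiles on which $p$ is attained, with these sets disjoint. Use $p$ on its reserved tiles. On every other tile use *any* thread with value in $P$; one exists because $P$ meets each $X_\kappa[Y^*]$. By (E3), the resulting thread has value $P^\eta$.

Thus (C1) gives $S\subseteq Y^*\subseteq A(W)$.

**Covering.** Both contexts of every summand of $W$ contain $S$. So the threads covering a summand extend to threads of $W$ with values in $K$. This finishes the unrestricted mode. In the countable mode it handles any countable set of summands, so it remains to cover all but countably many summands.

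Let $C$ be a Cantor set chosen for $\pi$, or let $C=[-j,j]$ with $j\in\mathbb N$ and $\pi=\Gamma$. Let $\tau$ belong to the letter $u_{f(\pi)}$. By (C2) there is a set $P\ni h(\tau)$ fitting $\pi$ over $Y^*$ such that
$$ydP^\eta d'y'\in K\quad\text{for some }y,y'\in S,\ d,d'\in D.$$
Choose $a<\min C$ and $b>\max C$ with $d\in X_{\gamma(a)}$ and $d'\in X_{\gamma(b)}$. Tile $(a,b)$ using $(*)$. Build a thread of value $P^\eta$ over it as above, choosing $\tau$ on every unreserved tile of kind $f(\pi)$. Extend it by values $yd$ on the left and $d'y'$ on the right.

This thread has value in $K$ and takes $\tau$ at all but countably many points of $C$ of colour $f(\pi)$. There are countably many pairs $(C,\tau)$, and their threads cover all but countably many summands. ∎

**Lemma 16.** Let $s=\sum_iu_{\gamma(i)}$ be a uniform shuffle covered by $K$, and put $S=A(s)$. Then $(S,K)$ has a certificate of size polynomial in $N$ that is realised by members of the palette, with $X_g=A(u_g)$.

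*Proof.* We first ignore the size bound. Put $X_g=A(u_g)$, and let $\Pi$ consist of all patterns of tilings under $\gamma$. By uniformity and Lemma 5, $S\backslash K/S$ covers each $u_g$.

**Condition (C1).** Let $Y$ be the closure and let $r$ be a thread of $s$. Write $r(a,b)$ for its value over the indices in $(a,b)$. For $a\le b$, put $a\sim b$ and $b\sim a$ if $r(a',b')\in Y$ whenever $a\le a'<b'\le b$. By (R1), this is an equivalence relation whose classes are intervals.

We claim that $r(a,b)\in Y$ whenever the open interval $(a,b)$, possibly unbounded, lies in one class. Fix $i\in(a,b)$. Ramsey's theorem gives $i<i_0<i_1<\cdots$ approaching $b$ such that all $r(i_j,i_{j+1})$ equal one $y\in Y$, and $r$ has one value $d\in D$ on all the summands indexed by the $i_j$. Then
$$r(i,b)=r(i,i_0)\,d\,(yd)^\omega\in Y.$$
Symmetrically $r(a,i)\in Y$, and (R1) proves the claim.

Hence the classes are closed. If there is only one, then $h(r)\in Y$, as required.

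Otherwise colour each bounded class by its kind and the value of $r$ over it, and colour unbounded classes arbitrarily. Lemma 9 gives a tiling with a pattern $\pi\in\Pi$ and a set $P$ of values, each occurring densely. The set $P$ fits $\pi$ over $Y$, so $P^\eta\in Y$. For $a<b$ in different tiles, (E3) and (R1) give
$$r(a,b)\in(\{1\}\cup YD)\,P^\eta\,(\{1\}\cup DY)\subseteq Y.$$
So the whole tiled interval lies in one class, a contradiction.

**Fillers and (C2).** For each $\pi\in\Pi$ fix a tiling $Q\cong\mathbb R$ with pattern $\pi$. All but countably many tiles are points $\{i\}$ for which $u_{\gamma(i)}$ is a letter. In the unrestricted mode take $f(\pi)=\gamma(i)$ for any such point.

In the countable mode fix a countable covering family. For a thread $r$ in it, call an open interval of $Q$ *$r$-homogeneous* if every value that $r$ takes on its tiles occurs densely in it. Every open interval of $Q$ contains an $r$-homogeneous one: minimise the number of values. So the $r$-homogeneous intervals have a dense open union.

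By Baire's theorem, some tile $\{i\}$ with $u_{\gamma(i)}$ a letter belongs to all these countably many unions. Put $f(\pi)=\gamma(i)$.

Let $p=h(\tau)$ with $\tau\in u_{\gamma(i)}$. Some thread $r$ of the family takes $\tau$ at $i$. Choose an $r$-homogeneous interval around $\{i\}$ that is bounded by two tiles, and let $P$ be its set of values. Then $p\in P$. By uniformity, $P$ fits $\pi$ over $S$, and $h(r)\in SDP^\eta DS$. Since $h(r)\in K$, this proves (C2).

**Size.** List the elements of $Y$ so that each follows from earlier ones by one rule. Keep the pattern $\Gamma$ and the at most $N$ patterns used in this derivation. The derivation and condition (C2) for the kept patterns involve $O(N^2)$ assertions that a set $P$ fits a pattern.

For each such assertion and each $p\in P$, mark one kind witnessing the membership of $p$ in the required union. Also mark the filler of each kept pattern, one pair in each kept pattern other than $\Gamma$, and at most $N$ colours whose sets $X_g$ have union $D$. This marks $O(N^3)$ kinds.

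Replace $\Gamma$, both as the colour set and as a pattern, by the colours appearing in marked kinds. Delete the unmarked kinds from the other kept patterns. All the fitting assertions remain true, and $D$ is unchanged. Hence (C1) and (C2) still hold. ∎

## 7. The algorithm

We define procedures $\mathsf{Word}_d(\sigma,X,K)$ and $\mathsf{Atom}_d(\sigma,X,K)$, for a shape $\sigma$ and $X,K\subseteq M$. We prove two properties by induction on $d$.

- **Soundness.** If either procedure accepts, then $K$ covers a real word $w$ of shape $\sigma$ with $A(w)\supseteq X$.
- **Completeness.** If $K$ covers an expression $t$ of height at most $d$ and shape $\sigma$ with $A(t)=X$, then $\mathsf{Word}_d$ accepts. If $t$ is a letter or a limit expression, then $\mathsf{Atom}_d$ accepts.

**The procedure $\mathsf{Atom}_d$** accepts in the following cases.

1. $\sigma$ is compact, and some $c\in\Lambda$ has $A(c)=X\subseteq K$.
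2. $d>0$, and there are a half-open shape $\rho$ and an idempotent $E$ such that $\omega$-powers of words of shape $\rho$ have shape $\sigma$, $X=E^\omega$, and both of these calls accept:
$$\mathsf{Word}_{d-1}(\rho,E,\{1\}\backslash K/X),\qquad\mathsf{Word}_{d-1}(\rho,E,E\backslash K/X).$$
3. The mirror image of case 2 holds.
4. $d>0$, $\sigma$ is open, and $(X,K)$ has a certificate within the size bound of Lemma 16 such that $\mathsf{Word}_{d-1}(\text{compact},X_g,X\backslash K/X)$ accepts for every $g$. For fillers $g$, the same arguments must also be accepted by $\mathsf{Atom}_0$.

Case 1 is exact for letters. In case 2, let $u_1,u_2$ witness the two calls. By Lemma 5 and monotonicity of contexts, $u_1u_2^\omega$ witnesses soundness. Completeness for $\omega$-powers follows from Lemmas 5 and 7. Case 3 is symmetric. Case 4 is sound by Lemma 15 and complete for shuffles by Lemma 16.

**The procedure $\mathsf{Word}_d$** searches a graph with vertex set $\mathcal P(M)^2\times\{0,1\}$. There is an edge
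$$(L,\,X'R,\,b)\longrightarrow(LX',\,R,\,1-e)$$
whenever $\mathsf{Atom}_d((b,e),X',L\backslash K/R)$ accepts. For $\sigma=(b,e)$, the procedure accepts if there is a nonempty path from $(\{1\},X,b)$ to $(X,\{1\},1-e)$.

Along such a path, with labels $X_1,\dots,X_m$, we have $X=X_1\cdots X_m$. The $j$-th edge uses $L=X_1\cdots X_{j-1}$ and $R=X_{j+1}\cdots X_m$. The bits ensure that the words witnessing the edges concatenate to a real word of shape $\sigma$. Their actual contexts contain these sets $L$ and $R$, so Lemma 5 gives soundness. Conversely, every expression is a concatenation of letters and limit expressions, and by Lemma 5 these factors give a path.

By soundness, completeness and Proposition 14, $K$ covers a word $\mathbb R\to\Lambda$ iff $\mathsf{Word}_H(\text{open},X,K)$ accepts for some $X$.

Vertices have $O(N)$ bits. Savitch's algorithm [Sa] tests reachability in space $O(N^2)$, apart from one edge test at a time. Letters, idempotents and certificates can be enumerated and checked in polynomial space; for the closure and for (C2), enumerate the subsets $P\subseteq M$. The recursion has $O(H)=O(N^2)$ levels, each using polynomial space. This proves Theorem 4, and hence Theorem 1. ∎

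## 8. Proof of Corollary 2

**Parts 1–3.** In the monadic fragment all predicates, including the fresh ones, have arity at most one. Identifying elements that agree on all predicates shows that every state is realised in a structure of exponential size. This includes the one-variable fragment.

For the two-variable fragment, name each $\bar\psi$, for $\psi\in\Psi$, by a unary predicate, and put these definitions in Scott normal form. The small-model construction of [GKV] turns any model into one of exponential size that realises exactly the same atomic 1-types. It therefore preserves the state.

In both cases, exhaustive search recognises states in exponential space. Theorem 1 gives the upper bounds.

Standpoint temporal logic over a flow $I$ is defined as in [DW], with traces indexed by $I$ and the chosen connectives. The two reductions of [DW] work over any flow. In first-order notation, translate $p$ by $p(x)$, $\Diamond_{\mathsf s}\psi$ by $\exists x(\mathsf s(x)\wedge\psi)$, and sharpening by inclusion of predicates. Require each standpoint predicate to be nonempty and constant in time, using the definable connective "at all times", and read the universal standpoint as true. Conversely, the universal standpoint modality simulates the quantifier of the one-variable fragment. This completes part 1.

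Part 2 now follows from the lower bound of [HKKWZ] stated in Section 1.

The logics in part 3 are determined by products of strict linear orders with universal frames [GKWZ]. They are notational variants of the one-variable fragment over all linear orders, with "eventually" and, for $\mathbf{Lin}$, its past counterpart.

**Part 4.** The absence of equality was used only in the converse direction of Lemma 3. For constant-free guarded formulas, replace that step as follows. Put $\lambda=\max(|\mathcal R|,\aleph_0)$. Take the disjoint union of $\lambda$ copies of $\mathfrak A_t$, leaving nullary predicates unchanged. Every tuple satisfying a guard lies in one copy, so types are preserved. Each type in the state is now realised exactly $\lambda$ times. We can therefore identify the domain with $\mathcal R\times\lambda$ so that $(r,\xi)$ has type $r(t)$. The rest of the proof is unchanged.

Recognising a state is a satisfiability test for a guarded sentence of length $m=2^{O(n)}$, whose number of variables and arities are bounded by $k=O(n)$. Grädel's algorithm [Gr] takes time exponential in $m^{O(1)}k^{O(k)}$, which is doubly exponential in $n$. The algorithm of Theorem 1 takes at most doubly exponentially many steps. Hardness already holds for the classical guarded fragment [Gr]. ∎
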